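\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\op}{\mathbin{\triangleleft}}
\newcommand{\wdot}{\mathbin{\tilde{\cdot}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Braided and birack homology]{Braided and birack homology: a comparison in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebed and Vendramin showed that the guitar map identifies two homology
theories of a left non-degenerate set-theoretic solution to the Yang--Baxter
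equation. We give a short algebraic proof of their theorem, with arbitrary
coefficients. The components of the guitar map are iterated boundaries of the
braided complex. This reduces the comparison to degree two, where it holds by
definition. A short proof of their splitting theorem is also given.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \textit{Yang--Baxter equation} (YBE) provides a common setting for the
homology theories of groups, racks, and cycle sets. Each of these structures
gives a \textit{braided set}, that is, a set~$X$ with a map
$\sigma\colon X^2\to X^2$, $(a,b)\mapsto({}^a b,a^b)$, such that
\[
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\quad\text{on }X^3.
\]
Here $\sigma_p$ applies~$\sigma$ in positions $p$ and $p+1$. Two classes of
braided sets are relevant to us:
\begin{itemize}
\item the \textit{left non-degenerate} (LND) ones, for which every map
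$a\mapsto a^b$ is bijective;
\item \textit{biracks}, for which $\sigma$ and the maps $b\mapsto{}^a b$ are
bijective as well.
\end{itemize}

Carter--Elhamdadi--Saito~\cite{CES} attached a chain complex to a braided set
by coloring the edges of cubes. Lebed~\cite{Leb} and Przytycki~\cite{Prz2}
gave a construction in terms of braids, which produces the same
complex~\cite{PW}. Biracks carry a second complex, due to
Fenn--Rourke--Sanderson~\cite{FRS}; see also~\cite{CEGN}. The main theorem of
Lebed and Vendramin \cite[Theorem~7.1]{LV} extends the second complex to all
LND braided sets, with coefficients on both sides, and identifies it with the
first one through the \textit{guitar map}~$J$.

Their proof is graphical. It relies on a calculus of colored diagrams with
closed strands, in which only some oriented Reidemeister moves are permitted,
because $\sigma$ need not be invertible. The boundaries are compared on
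diagrams of overlapping circles. The coefficients require in addition a
formula for $J\sigma_p$, obtained from another sequence of diagrams
\cite[Proposition~6.2]{LV}. The theorem also appears in the
monograph~\cite{BES}, and we know of no essentially different proof.

This note proves the theorem in full (Theorem~\ref{T:Main}) from one
observation: \emph{the $j$th component of $J(x)$ is what remains of~$x$ when
all the other entries are deleted by left boundaries}
(Lemma~\ref{L:Restriction}). Deletions commute. So every component to be
computed can be read off from a tuple of length at most two, and there the
required formulas are the definitions of the operations involved. This one
reduction handles both families of boundaries and the coefficients.

The argument is self-contained and uses no diagrams. The YBE enters in a
single line, in the proof that the braided boundaries are pre-cubical
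(Lemma~\ref{L:PreCub}). It is never expanded into components, and no
self-distributivity or cocycle identity has to be checked. The last section is
not needed for the main theorem. It shortens the proof of the splitting
theorem \cite[Theorem~8.2]{LV}.

\section{Braided boundaries}

In this section $(X,\sigma)$ is any braided set. We recall its complex and
verify the relations between the boundaries.

\begin{defn}
A \emph{pre-cubical structure} on sets $C_k$, $k\geqslant0$, is a pair of
families of maps $C_k\to C_{k-1}$, each indexed by $1\leqslant i\leqslant k$,
such that
\begin{equation}\label{E:PreCub}
e_i f_j=f_{j-1}e_i\qquad(i<j)
\end{equation}
whenever each of $e,f$ is one of the two families.
\end{defn}

Fix a \emph{right module}~$M$ and a \emph{left module}~$N$ over $(X,\sigma)$.
These are sets with maps $M\times X\to M$ and $X\times N\to N$ satisfying
\[
(m\cdot a)\cdot b=(m\cdot{}^a b)\cdot a^b,\qquad
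a\cdot(b\cdot n)={}^a b\cdot(a^b\cdot n).
\]

\begin{notation}
Put $C_k=M\times X^k\times N$, and let $\sigma_p$ act on the factor~$X^k$. The
\emph{left} and \emph{right boundaries} $C_k\to C_{k-1}$ are
\begin{align*}
l_1(m,x,n)&=(m\cdot x_1,x_2,\dots,x_k,n), & l_i&=l_1\sigma_1\cdots\sigma_{i-1},\\
r_k(m,x,n)&=(m,x_1,\dots,x_{k-1},x_k\cdot n), & r_i&=r_k\sigma_{k-1}\cdots\sigma_i.
\end{align*}
In~\cite{LV} they are called $d^{l,+}_i$ and $d^{r,-}_i$. By definition,
\begin{equation}\label{E:Rec}
l_{p+1}=l_p\sigma_p,\qquad r_p=r_{p+1}\sigma_p.
\end{equation}
Their effect on~$X^k$ does not depend on $m$ or~$n$, and we use the same
letters for the resulting maps $X^k\to X^{k-1}$.
\end{notation}

The next lemma is known (\cite{Leb}, \cite[Theorem~3.5]{LV}). We prove it so
that nothing rests on a diagram.

\begin{lem}\label{L:PreCub}
The maps $l_i,r_i$ form a pre-cubical structure, and
\begin{equation}\label{E:Slide}
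l_j\sigma_p=\sigma_{p-1}l_j\quad(j<p),\qquad
l_j\sigma_p=\sigma_p l_j\quad(j>p+1).
\end{equation}
\end{lem}

\begin{proof}
For $j<p$, the maps $l_j$ and $\sigma_p$ involve disjoint sets of entries. For
$j>p+1$, the YBE gives
$(\sigma_1\cdots\sigma_{j-1})\sigma_p=\sigma_{p+1}(\sigma_1\cdots\sigma_{j-1})$,
and we have $l_1\sigma_{p+1}=\sigma_p l_1$. This proves~\eqref{E:Slide}.

Let $i<j$. Then $l_i r_j=r_{j-1}l_i$, again by disjointness. Together with
\eqref{E:Rec} and~\eqref{E:Slide}, this yields
\begin{align*}
r_i l_j&=r_{j-1}\sigma_{j-2}\cdots\sigma_i\,l_j
=r_{j-1}l_{j-1}\,\sigma_{j-1}\cdots\sigma_i\\
&=l_{j-1}r_j\,\sigma_{j-1}\cdots\sigma_i=l_{j-1}r_i.
\end{align*}
The axiom for~$M$ reads $l_1l_1\sigma_1=l_1l_1$. Hence
$l_1l_j=l_1l_1\sigma_2\cdots\sigma_{j-1}=l_{j-1}l_1$, and
\[
l_i l_j=l_1l_j\,\sigma_1\cdots\sigma_{i-1}
=l_{j-1}l_1\,\sigma_1\cdots\sigma_{i-1}=l_{j-1}l_i.
\]
The relation $r_ir_j=r_{j-1}r_i$ is the mirror image of this one: reading
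tuples backwards preserves the YBE and exchanges left and right.
\end{proof}

\section{Restrictions and the guitar map}

We now express the guitar map through the left boundaries.

\begin{defn}
The \emph{guitar map} $J=(J_1,\dots,J_k)\colon X^k\to X^k$ is given by
\[
J_j(x)=x_j^{x_{j+1}\cdots x_k}=(\cdots(x_j^{x_{j+1}})\cdots)^{x_k}.
\]
It is extended to~$C_k$ by the identity on $M$ and~$N$.
\end{defn}

This map goes back to \cite{ESS,LYZ,Sol}. If $(X,\sigma)$ is LND, then $J$ is
bijective, since the equation $J(x)=y$ can be solved uniquely for
$x_k,x_{k-1},\dots,x_1$ in turn.

Label the entries of $x\in X^k$ by $1,\dots,k$. When $l_p$ or $r_p$ is applied
to a labeled tuple, discard the label in position~$p$ and give the other
labels, in order, to the entries of the result. We say that the discarded
label has been \emph{deleted to the left} or \emph{to the right},
respectively. In this language, \eqref{E:PreCub} says that \emph{any two
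deletions commute}. So the order of deletions is immaterial in the following
definition.

\begin{defn}
For $S\subseteq\{1,\dots,k\}$, the \emph{restriction} $x|_S\in X^{|S|}$ is
obtained from~$x$ by deleting to the left all the labels outside~$S$.
\end{defn}

\begin{lem}\label{L:Restriction}
Let $y=J(x)$. Then $y_j=x|_{\{j\}}$ for all~$j$. Consequently,
$J(x|_S)=(y_j)_{j\in S}$ for all~$S$.
\end{lem}

\begin{proof}
We have $l_1(a,b,\dots)=(b,\dots)$ and $l_2(a,b,c,\dots)=(a^b,c,\dots)$.
Deleting the labels below~$j$ by~$l_1$, and then those above~$j$ by~$l_2$,
leaves $x_j^{x_{j+1}\cdots x_k}$. The second claim follows, because
restricting $x|_S$ further to a label $j\in S$ gives $x|_{\{j\}}$.
\end{proof}

\begin{example}
Take a group with $\sigma(a,b)=(1,ab)$. Then $y_j=x_j\cdots x_k$, and the
lemma is the classical passage from inhomogeneous to homogeneous coordinates
in the bar complex. Przytycki~\cite{Prz1} pointed out the analogy between this
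passage and the corresponding change of coordinates for racks.
\end{example}

\begin{rem}
In~\cite{CES}, the tuple~$x$ colors a path from $(0,\dots,0)$ to $(1,\dots,1)$
in the $k$-cube, and the $l_i$ correspond to the faces containing the latter
vertex~\cite{PW}. The lemma thus says that $J(x)$ lists the edges at that
vertex. For cycle sets, cubes built from the edges at one vertex already occur
in the work of Dehornoy~\cite{Deh}.
\end{rem}

\section{The two complexes are isomorphic}

From now on $(X,\sigma)$ is LND. As in~\cite{LV}, define three operations
on~$X$ by
\begin{equation}\label{E:Ops}
\sigma(b\wdot a,\,b)=(a\cdot b,\,a),\qquad b\op a=(a\cdot b)^a.
\end{equation}
Thus $b\wdot a$ is the unique~$c$ with $c^b=a$, and $a\cdot b={}^c b$. For
$y\in X^k$, let $\chi_i(y)$ be the first entry of
\[
J^{-1}\bigl((\cdots(y_i\op y_{i-1})\cdots)\op y_1,\;
y_1,\dots,\widehat{y_i},\dots,y_k\bigr),
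\]
where the hat marks an omitted entry.

\begin{thm}[{\cite[Theorem~7.1]{LV}}]\label{T:Main}
Let $(X,\sigma)$ be an LND braided set, with a right module~$M$ and a left
module~$N$. Define maps $C_k\to C_{k-1}$ by
\begin{align*}
d_i(m,y,n)&=(m,\,y_i\wdot y_1,\dots,y_i\wdot y_{i-1},\,
y_i\cdot y_{i+1},\dots,y_i\cdot y_k,\,y_i\cdot n),\\
d'_i(m,y,n)&=(m\cdot\chi_i(y),\,y_1,\dots,\widehat{y_i},\dots,y_k,\,n).
\end{align*}
\begin{enumerate}
\item The maps $d_i,d'_i$ form a pre-cubical structure.
\item The guitar map is an isomorphism from $(r_i,l_i)$ to $(d_i,d'_i)$.
\end{enumerate}
\end{thm}

In particular, after linearization over any abelian group, $J$ identifies the
differential
\[
\partial^{(\alpha,\beta)}=\sum\nolimits_i(-1)^{i-1}(\alpha\,d'_i+\beta\,d_i),
\qquad\alpha,\beta\in\Z,
\]
with the one built in the same way from $l_i$ and~$r_i$.

\begin{proof}
Since $J$ is bijective and $(r_i,l_i)$ is pre-cubical, it is enough to show
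that $Jr_i=d_iJ$ and $Jl_i=d'_iJ$. Fix $(m,x,n)\in C_k$ and put $y=J(x)$. In
degree two we have $J(a,b)=(a^b,b)$. So Lemma~\ref{L:Restriction}
and~\eqref{E:Ops} give, for $p<q$,
\begin{equation}\label{E:Pair}
x|_{\{p,q\}}=(y_q\wdot y_p,\;y_q),\qquad
\sigma(x|_{\{p,q\}})=(y_p\cdot y_q,\;y_p).
\end{equation}

\smallskip\noindent\emph{Right boundaries.}
Let $j\neq i$. By Lemma~\ref{L:Restriction}, the component of $J(r_ix)$ with
label~$j$ is obtained from~$x$ by deleting~$i$ to the right, and then all
labels other than $i,j$ to the left. Delete~$i$ last instead. As $r_2(a,b)=a$
and $r_1=r_2\sigma$ on~$X^2$, formula~\eqref{E:Pair} shows that this component
is
\[
r_2(x|_{\{j,i\}})=y_i\wdot y_j\quad\text{if }j<i,\qquad
r_1(x|_{\{i,j\}})=y_i\cdot y_j\quad\text{if }j>i.
\]
The element acting on~$n$ is the last entry of $\sigma_{k-1}\cdots\sigma_i x$,
namely $x_i^{x_{i+1}\cdots x_k}=y_i$. Hence $Jr_i=d_iJ$.

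\smallskip\noindent\emph{Left boundaries.}
Lemma~\ref{L:Restriction} gives $J(l_ix)=(y_1,\dots,\widehat{y_i},\dots,y_k)$
at once. To find the element acting on~$m$, we check that
\begin{equation}\label{E:Swap}
J(\sigma_px)=(y_1,\dots,y_{p-1},\;y_{p+1}\op y_p,\;y_p,\;y_{p+2},\dots,y_k).
\end{equation}
Omitting the $p$th component of the left side gives
$J(l_p\sigma_px)=J(l_{p+1}x)$, so all the other components are as stated.
By \eqref{E:Slide} and~\eqref{E:Pair},
\[
(\sigma_px)|_{\{p,p+1\}}=\sigma(x|_{\{p,p+1\}})=(y_p\cdot y_{p+1},\;y_p),
\]
so the $p$th component is $(y_p\cdot y_{p+1})^{y_p}=y_{p+1}\op y_p$.

Applying~\eqref{E:Swap} for $p=i-1,\dots,1$ shows that the first entry of
$\sigma_1\cdots\sigma_{i-1}x$ is $\chi_i(y)$. This is the element acting
on~$m$, and hence $Jl_i=d'_iJ$.
\end{proof}

\begin{rem}
Formula~\eqref{E:Swap} is the entwining relation of
\cite[Proposition~6.2]{LV}, and its iteration in the last step is as in
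\cite[Lemma~7.2]{LV}. Algebraic proofs of this relation, in various settings,
can be found in \cite{ESS,LYZ,Sol,GGV,JKV}. Here it is one more instance of
the reduction to degree two, and it serves only to write the action on~$M$ in
closed form.
\end{rem}

\section{Degeneracies and the normalized part}

We finish with the splitting theorem of~\cite{LV}, which extends that of
Litherland and Nelson for quandles~\cite{LN}. For an abelian group~$A$, write
$AC_k=A\otimes\Z C_k$.

\begin{thm}[{\cite[Theorem~8.2]{LV}}]
In the setting of Theorem~\ref{T:Main}, suppose that some map $t\colon X\to X$
satisfies $\sigma(t(a),a)=(t(a),a)$ for all~$a$. Suppose also that each map
$m\mapsto m\cdot a$ has an inverse $m\mapsto m\cdot a^{-1}$. For
$1\leqslant i\leqslant k$, define $s_i\colon C_k\to C_{k+1}$ by
\[
s_i(m,y,n)=(m\cdot t(\chi_i(y))^{-1},\,y_1,\dots,y_i,y_i,\dots,y_k,\,n).
\]
\begin{enumerate}
\item For $e\in\{d,d'\}$, the semi-strong skew cubical relations hold:
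\begin{gather}
d'_is_i=\Id,\qquad e_is_i=e_{i+1}s_i,\label{E:Deg1}\\
e_is_j=s_{j-1}e_i\quad(i<j),\qquad e_is_j=s_je_{i-1}\quad(i>j+1),\label{E:Deg2}\\
s_{j+1}s_i=s_is_j\quad(i\leqslant j).\label{E:Deg3}
\end{gather}
\item On $AC_k$, put $\pi_i=\Id-s_id'_{i+1}$ and $\eta_k=\pi_1\cdots\pi_{k-1}$.
Let $D_k=\sum_{i<k}s_i(AC_{k-1})$. Then $AC_k=D_k\oplus\im\eta_k$, and every
$\partial^{(\alpha,\beta)}$ preserves both summands.
\end{enumerate}
\end{thm}

In~\cite{LV}, the first part rests on a list of identities for the~$\chi_i$,
checked graphically. The second rests on a computation showing that $\eta_k$
is a chain map. We avoid both: $s_i$ is inverse to a restriction of~$d'_i$,
and $\im\eta_k$ is the Moore complex, which each boundary preserves
separately. The projector~$\eta_k$ and the facts about it verified below are
classical in simplicial homology; see~\cite{EM}.

\begin{proof}
(1) Let $F_i\subseteq C_{k+1}$ be defined by $y_i=y_{i+1}$. Since $X$ acts
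on~$M$ by bijections, $d'_i\colon F_i\to C_k$ is bijective. We claim that
$s_i$ is its inverse.

Take $y=J(x)\in X^k$, and put $z=\sigma_1\cdots\sigma_{i-1}x$ and
$c=t(z_1)=t(\chi_i(y))$. By~\eqref{E:Swap}, $J_1\sigma_p=J_1$ for
$p\geqslant2$. As $c^{z_1}=z_1$, we get
\[
J_1(c,x)=J_1(c,z)=J_1(z)=(\cdots(y_i\op y_{i-1})\cdots)\op y_1.
\]
The other components of $J(c,x)$ are $y_1,\dots,y_k$. Therefore
$\chi_i(y_1,\dots,y_i,y_i,\dots,y_k)=c$, which proves the claim.

By~\eqref{E:Ops} we have $a\cdot a=t(a)$ and $a\op a=a$. So
by~\eqref{E:Swap}, $\sigma_i$ fixes $J^{-1}(F_i)$ pointwise. Then
\eqref{E:Rec} and Theorem~\ref{T:Main} give $e_i=e_{i+1}$ on~$F_i$, which
completes~\eqref{E:Deg1}.

In the three relations \eqref{E:Deg2}--\eqref{E:Deg3}, both sides take values
in $F_{j-1}$, $F_j$, and~$F_i$ respectively. They can therefore be compared
after applying $d'_{j-1}$, $d'_j$, and~$d'_i$, and indeed
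\begin{gather*}
d'_{j-1}e_is_j=e_id'_js_j=e_i,\qquad d'_je_is_j=e_{i-1}d'_js_j=e_{i-1},\\
d'_is_{j+1}s_i=s_jd'_is_i=s_j.
\end{gather*}

(2) By \eqref{E:Deg1} and~\eqref{E:Deg2}, the $D_k$ form a subcomplex. Put
$P_k=\bigcap_{j=2}^k\ker d'_j\subseteq AC_k$. By~\eqref{E:PreCub}, $d'_je_i$
equals $e_id'_{j+1}$ or $e_{i-1}d'_j$. So every $e_i$ maps $P_k$ to~$P_{k-1}$,
and the $P_k$ form a subcomplex too.

The relations already proved give
\[
d'_{i+1}\pi_i=0,\qquad d'_j\pi_i=\pi_id'_j\ \ (j>i+1),\qquad
\pi_is_i=0,\qquad\pi_js_i=s_i\pi_{j-1}\ \ (j>i).
\]
The first two show that $\im\eta_k\subseteq P_k$, and the last two that
$\eta_k(D_k)=0$. By its definition, $\eta_k$ is the identity on~$P_k$, and
$\Id-\eta_k$ takes values in~$D_k$. Hence $\im\eta_k=P_k$ and
$AC_k=D_k\oplus P_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BES} V.~Bardakov, M.~Elhamdadi, and M.~Singh.
\emph{Yang--Baxter Equation and Related Algebraic Structures}.
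arXiv:2506.23175.

\bibitem{CES} J.~S. Carter, M.~Elhamdadi, and M.~Saito.
Homology theory for the set-theoretic Yang--Baxter equation and knot
invariants from generalizations of quandles.
\emph{Fund. Math.}, 184:31--54, 2004.

\bibitem{CEGN} J.~Ceniceros, M.~Elhamdadi, M.~Green, and S.~Nelson.
Augmented biracks and their homology.
\emph{Internat. J. Math.}, 25:1450087, 2014.

\bibitem{Deh} P.~Dehornoy.
Set-theoretic solutions of the Yang--Baxter equation, RC-calculus, and Garside
germs. \emph{Adv. Math.}, 282:93--127, 2015.

\bibitem{EM} S.~Eilenberg and S.~MacLane.
Acyclic models. \emph{Amer. J. Math.}, 75:189--199, 1953.

\bibitem{ESS} P.~Etingof, T.~Schedler, and A.~Soloviev.
Set-theoretical solutions to the quantum Yang--Baxter equation.
\emph{Duke Math. J.}, 100:169--209, 1999.

\bibitem{FRS} R.~Fenn, C.~Rourke, and B.~Sanderson.
An introduction to species and the rack space.
In \emph{Topics in Knot Theory (Erzurum, 1992)}, pages 33--55. Kluwer, 1993.

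\bibitem{GGV} J.~A. Guccione, J.~J. Guccione, and L.~Vendramin.
Yang--Baxter operators in symmetric categories. arXiv:1610.05999.

\bibitem{JKV} E.~Jespers, {\L}.~Kubat, and A.~Van Antwerpen.
The structure monoid and algebra of a non-degenerate set-theoretic solution of
the Yang--Baxter equation. arXiv:1812.02026.

\bibitem{Leb} V.~Lebed.
Homologies of algebraic structures via braidings and quantum shuffles.
\emph{J. Algebra}, 391:152--192, 2013.

\bibitem{LV} V.~Lebed and L.~Vendramin.
Homology of left non-degenerate set-theoretic solutions to the Yang--Baxter
equation. \emph{Adv. Math.}, 304:1219--1261, 2017. arXiv:1509.07067.

\bibitem{LN} R.~A. Litherland and S.~Nelson.
The Betti numbers of some finite racks.
\emph{J. Pure Appl. Algebra}, 178:187--202, 2003.

\bibitem{LYZ} J.-H. Lu, M.~Yan, and Y.-C. Zhu.
On the set-theoretical Yang--Baxter equation.
\emph{Duke Math. J.}, 104:1--18, 2000.

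\bibitem{Prz1} J.~H. Przytycki.
Distributivity versus associativity in the homology theory of algebraic
structures. \emph{Demonstratio Math.}, 44:823--869, 2011.

\bibitem{Prz2} J.~H. Przytycki.
Knots and distributive homology: from arc colorings to Yang--Baxter homology.
In \emph{New Ideas in Low Dimensional Topology}, pages 413--488. World
Scientific, 2015.

\bibitem{PW} J.~H. Przytycki and X.~Wang.
Equivalence of two definitions of set-theoretic Yang--Baxter homology.
arXiv:1611.01178.

\bibitem{Sol} A.~Soloviev.
Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation.
\emph{Math. Res. Lett.}, 7:577--596, 2000.

\end{thebibliography}

\end{document}
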